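\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Synthesis of Linear Reversible Circuits\\ without the $\log\log n$ Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how many C-NOT gates are needed, in the worst case, to realize a linear reversible function on $n$ wires. This number is known to be asymptotic to $n^2/\log_2 n$. Existing algorithms guarantee $n^2/(\log_2 n-O(\log\log n))$ gates, whereas the best counting bound has only a constant in place of the $\log\log n$ term.

We remove this term. For all large $n$, our algorithm realizes every linear reversible function with at most $n^2/(\log_2 n-0.73)$ gates. It uses no extra wires and runs in expected polynomial time. We also raise the lower bound to $n^2/(\log_2 n+2.30)$. The worst-case length is therefore $n^2/\log_2 n+O(n^2/\log^2 n)$. The same bounds hold for the number of row additions needed to reduce a non-singular binary matrix.
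\end{abstract}

\section{Introduction}
A circuit is reversible if it permutes its input vectors, and linear if each output is an XOR of inputs. Every function with both properties can be built from C-NOT gates, each of which adds one wire to another. Blocks of such gates occur throughout quantum circuits, where two-qubit operations are expensive. It is therefore natural to ask how long these blocks have to be.

Let $L(n)$ be the worst-case number of gates needed on $n$ wires, and take all logarithms to base 2. Patel, Markov and Hayes~\cite{pmh} proved that $L(n)=\Theta(n^2/\log n)$, with a leading constant between $1/2$ and $1$. Andr\'en, Hellstr\"om and Markstr\"om~\cite{ahm} obtained corresponding bounds over every finite field. Christofides~\cite{chr} showed that the constant is $1$, and remarked that his approach could not match the second-order behavior of the algorithm. With its parameter optimized, the count in~\cite{pmh} combines with~\cite{chr} to give
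\[
\log n-O(\log\log n)\;\le\;\frac{n^2}{L(n)}\;\le\;\log n+5.45
\]
for large $n$. These are the best bounds known to us. The middle quantity is the number of matrix entries that one gate accounts for. A $\log\log n$ loss of the same kind appears in Tamiya's recent determination of the worst-case depth~\cite{tam}.

In this paper we prove that, for large $n$,
\[
\log n-0.73\;\le\;\frac{n^2}{L(n)}\;\le\;\log n+2.30 .
\]
An unbounded gap is thus replaced by one of about three bits per gate. The main contribution is the left inequality, which comes from a new randomized synthesis algorithm. The algorithm accepts every non-singular matrix, its output is always correct, and its expected run time is polynomial.

\section{Background}
A linear reversible function on $n$ wires is a map $x\mapsto Ax$, where $A$ is a non-singular $n\times n$ matrix over the two-element field $\F$. Appending a C-NOT gate to a circuit adds one row of its matrix, the \textit{control}, to another, the \textit{target}. We write $L(A)$ for the least number of such \textit{row operations} that turn the identity into $A$. Each gate is its own inverse, so running a circuit backwards inverts its matrix. If controls and targets are exchanged as well, the result is the transposed matrix. The number of non-singular matrices is
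\[
2^{n^2}\prod_{i=1}^{n}(1-2^{-i})>2^{n^2-2}.
\]

Lower bounds compare this number with the number of short circuits. Christofides~\cite{chr} avoids counting rearrangements of a circuit by collecting gates on disjoint wires into layers, as in the normal form of Cartier and Foata~\cite{cf}. Over $\F$ his bound has denominator $\log n+\log(16e)$. We use in addition that gates with a common control, or a common target, commute. The layered circuits are then counted through weighted trees, much as witness trees are counted in~\cite{mt}.

\begin{lemma}[Lower Bound]\label{lem:lower}
Let $n\ge2$. All but a fraction $2^{2-n}$ of the non-singular $n\times n$ matrices satisfy $L(A)>(n^2-2n)/\log(4.9n)$.
\end{lemma}
\textbf{Proof}
Say that two gates \textit{conflict} if the control of one is the target of the other. Gates that do not conflict commute. Fix a shortest circuit for $A$. Define the layer of a gate to be one more than the largest layer of an earlier conflicting gate, or $1$ if there is none. Sorting the gates by layer preserves the product. The gates of a layer commute, and they are distinct because equal ones would cancel. So the sets of gates in the layers determine $A$.

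A \textit{token} of layer $j$ is a wire together with a role, control or target, in which some gate of layer $j$ uses it. Every gate of layer $j+1$ uses the wire of some token of layer $j$ in the opposite role. Assign the gate to one such token. The gates assigned to a token are specified by the set $S$ of their other wires. If $S$ is non-empty, these gates give rise to $|S|+1$ tokens of layer $j+1$, one for the common wire and one for each wire of $S$. We make these the children of the token. Each gate of the first layer supplies two roots. When a token arises more than once, we keep its assigned gates at one occurrence and make the others leaves.

Hence $A$ is determined by its first layer and by two trees for each gate of that layer. Every internal node of a tree is labeled by a non-empty set $S$ of wires and has $|S|+1$ ordered children. Put $\lambda=1/(4.9n)$. Give such a node weight $\lambda^{|S|}$, and give each first-layer gate weight $\lambda$. The product of all the weights is $\lambda^{L(A)}$. The total weight $F_j$ of all possible trees of height at most $j$ satisfies
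\[
F_0=1,\qquad F_{j+1}=1+F_j\bigl((1+\lambda F_j)^n-1\bigr).
\]
If $F_j\le1.8375$ then $n\lambda F_j\le3/8$. Since $e^{3/8}<1.455$, it follows that $F_{j+1}\le1+1.8375\cdot0.455<1.8375$. Summing over all first layers,
\[
\sum_A\lambda^{L(A)}\le(1+1.8375^2\lambda)^{n^2}\le e^{0.69n}<2^n .
\]
At most $2^n(4.9n)^d$ matrices therefore have $L(A)\le d$. For $d=(n^2-2n)/\log(4.9n)$ this number is $2^{n^2-n}$. $\Box$

\medskip\noindent
A gate can thus account for at most $\log n+O(1)$ entries on average. We now show that this rate can be reached.

\section{Efficient Synthesis}
The method of~\cite{pmh} treats $m$ columns at a time. It spends about one gate on each row, and further gates on each of the $2^m$ patterns that a row can show in these columns. The patterns must be few compared with the rows, and this forces $m$ below $\log n$ by a multiple of $\log\log n$.

We avoid paying for patterns. A row that is built by a sequence of additions passes through many intermediate values, and a later row can pick up any of them with one gate. If $i$ rows have passed through $w$ values each, the next row can choose $w$ of these values in about $(ei)^w$ ways. We may then hope to set $\log(ei)$ of its entries per gate. Two things have to be ensured. The sums of the chosen values must be almost uniformly distributed, although the values are themselves sums of earlier ones and the matrix is arbitrary. It must also be possible to find the right choice quickly. For the first purpose we add a cheap random shift to the rows. For the second we let the values spread over the columns gradually.

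The main subroutine solves the \textit{strip problem}: given an $(n-k)\times k$ matrix $V$, find row operations that perform
\[
\begin{bmatrix}I_k\\0\end{bmatrix}\Longrightarrow\begin{bmatrix}I_k\\V\end{bmatrix}.
\]
The top $k$ rows are the \textit{pivots}, and they will never be targets. The other rows are numbered $1,\dots,n-k$, and row $i$ must end with the value $V_i$.

Fix an integer $K\ge10$. From now on $n$ is sufficiently large in terms of $K$, and implied constants may depend on $K$. Put
\[
m=\lceil K\log(en)\rceil,\qquad T=\lceil K\log n\rceil,\qquad k=mT .
\]
The $k$ columns are divided into $T$ \textit{sections} of $m$ columns. Let $W_t$ be the space of vectors in $\F^k$ that vanish outside the first $\min(t,T)$ sections.

The circuit consists of $T+2$ consecutive \textit{phases} followed by a closing part. We build it one row at a time, by inserting gates. A \textit{marker} is a position in the circuit together with a row. Its \textit{value} is the content of that row at that position. Every finished row has $K$ markers in each phase, and the values in phase $t$ lie in $W_t$. The \textit{pool} $P_t$ is the list of markers of phase $t$ in circuit order. Different markers may have equal values.

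The first $n_0=\lceil n/k^2\rceil$ rows are used to start the pools. The others are handled in \textit{stages} $a=0,\dots,G-1$. Stage $a$ handles the rows $n_a<i\le n_{a+1}$, where
\[
n_{a+1}=\min\bigl(n-k,\lfloor(1+1/K)n_a\rfloor\bigr),\qquad n_G=n-k .
\]
Thus $G=O(\log\log n)$. All rows of stage $a$ use the pools as they stood when the stage began. We call these the pools of stage $a$. Each has $N=Kn_a$ markers. A \textit{selection} $S$ consists of a $w_t$-element subset of each $P_t$, and $\Sigma(S)$ is the sum of all its values. The numbers $w_t\in\{K,K+1\}$ depend only on $n$, $K$ and $a$, and are fixed in~(\ref{eq:w}) below. Algorithm~1 gives the whole procedure.

\begin{figure}[t!]
\begin{center}\textbf{Algorithm 1: C-NOT Synthesis from Intermediate Values}\end{center}
\fbox{\begin{minipage}{0.96\textwidth}\small
\textbf{Synth}$(A)$, for a non-singular $n\times n$ matrix $A$
\begin{enumerate}
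\item While the current matrix has order $r>n^{2/3}$, compute $k$ from $r$ and do the following.
\begin{enumerate}
\item Move to the top $k$ rows that are independent on the first $k$ columns. Reduce the top left $k\times k$ block to $I_k$.
\item Clear the block below $I_k$ by running its Strip circuit backwards.
\item Transpose, repeat (b), and transpose back. The matrix is now $\mathrm{diag}(I_k,A')$. Continue with $A'$.
\end{enumerate}
\item Reduce what remains by Gaussian elimination. The recorded operations give $CAC'=I$. Output the circuit for $C^{-1}C'^{-1}$.
\end{enumerate}
\hrule\medskip
\textbf{Strip}$(V)$, for a strip with $n$ rows in all

\smallskip
\textbf{Step A} (start the pools). For each row $i\le n_0$ and each phase $t$, draw $K$ independent uniform vectors from $W_t$. Append gates from the pivots to phase $t$ so that row $i$ takes these values in turn, and mark each value. In the closing part, use the pivots to bring row $i$ to $V_i$.

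\smallskip
\textbf{Step B} (build the other rows). For each stage:
\begin{enumerate}
\item Split its rows into \textit{groups} of $k^2$ rows, the last possibly smaller. Place each group in a $k\times k$ grid and draw for it fresh independent uniform vectors $u_1,\dots,u_k,u'_1,\dots,u'_k\in\F^k$. The row $i$ in cell $(j,j')$ gets the \textit{shift} $z_i=u_j+u'_{j'}$.
\item For each row $i$ of the stage, list the selections with $\Sigma(S)=V_i+z_i$ and choose one uniformly at random. If there is none, restart Strip.
\item Directly behind each marker selected for row $i$, insert a gate that adds the marked row to row $i$. In every phase, put a new marker for row $i$ directly behind each of the first $K$ of these gates.
\end{enumerate}
\textbf{Step C} (remove the shifts). For each horizontal or vertical line of each grid, let $R$ be its set of rows and $u$ its vector. If $R\ne\emptyset$, pick $i\in R$ and append the following to the closing part: add row $i$ to the other rows of $R$, add $u$ to row $i$ from the pivots, and add row $i$ to the other rows of $R$ again.
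\end{minipage}}
\end{figure}

The gates inserted for row $i$ in Step B change no other row, because row $i$ is not yet a control. The value of its $\ell$th marker in phase $t$ is the sum of everything it selected in earlier phases and of the first $\ell$ values it selected in phase $t$. This value lies in $W_t$. After the last phase the row holds $V_i+z_i$. Step C adds $u$ to every row of $R$, so it removes $z_i$. The output is therefore always correct.

The following small example shows Step B with two sections, two phases, two selected markers per phase, and no shift. Suppose rows 1 and 2 have produced these pools.
\[
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{P_1}&\multicolumn{4}{c}{P_2}\\
\mbox{marker}&1&2&3&4&5&6&7&8\\\hline
\mbox{row}&1&1&2&2&1&1&2&2\\
\mbox{value}&\ 10|00\ &\ 11|00\ &\ 01|00\ &\ 11|00\ &\ 01|10\ &\ 00|11\ &\ 10|01\ &\ 00|10
\end{array}
\]
\noindent\textbf{1)} Row 3 is to receive $10|11$. Only phase 2 affects the second section, and only the pairs $\{5,7\}$ and $\{7,8\}$ give $11$ there.

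\noindent\textbf{2)} These pairs leave $01|00$ and $00|00$ for phase 1. The solutions are $\{1,2,5,7\}$, $\{1,4,5,7\}$ and $\{2,4,7,8\}$.

\noindent\textbf{3)} If the second is chosen, four gates take row 3 through $10|00$, $01|00$, $00|10$ and $10|11$. These values join the pools at no further cost.

\medskip
We now fix the numbers $w_t$ for stage $a$. Put
\[
b=\log(en_a),\qquad c=\log(64K),\qquad h(j)=\log\left[\binom Nj^{2}\Bigl(\frac{j}{eN}\Bigr)^{j}\right].
\]
For $j\in\{K,K+1\}$ we have
\begin{equation}\label{eq:h}
jb-c\;\le\;h(j)\;\le\;\log\binom Nj\;\le\;jb .
\end{equation}
The last two inequalities follow from $\binom Nj\le(eN/j)^j$. For the first, $j!\le e\sqrt j\,(j/e)^j$ gives $2^{h(j)}\ge(1-o(1))(eN/j)^j/(e^2j)$, and $(eN/j)^j\ge(en_a)^j/4$.

Since $b\ge\log n-O(\log\log n)$, it follows that $h(K)\le m\le h(K+1)\le h(K)+m$. We can therefore arrange that
\begin{equation}\label{eq:w}
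(T+2-s)m\;\le\;\sum_{t>s}h(w_t)\;\le\;(T+3-s)m\qquad(0\le s\le T+2).
\end{equation}
To do so, choose $w_{T+2},\dots,w_1$ in this order. Take $K$ whenever this preserves the left inequality, and take $K+1$ otherwise.

The main task is to show that a restart is unlikely. For this analysis, let a row with no solution take an arbitrary fixed selection, and let the run continue. For non-zero $x\in\F^k$, let $s(x)$ be the first section on which $x$ is non-zero. The \textit{sign} of a marker $p$ with value $v$ is $\sigma_p=(-1)^{x\cdot v}$. We track two properties of the pools of stage $a$.
\begin{itemize}
\item They are \textit{balanced} if, for all $x\ne0$ and $t\ge s(x)$, the signs in every interval of the list $P_t$ have a sum of absolute value at most $\Delta_a=7^an^{0.55}$.
\item They are \textit{covering} if, for a uniform selection $S$, the distribution of $\Sigma(S)$ is within total variation distance $n^{-2}$ of the uniform distribution on $\F^k$.
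\end{itemize}
Condition on everything before stage $a$, and suppose both properties hold. Three facts follow.

\smallskip\noindent\textbf{(F1)} \textit{Different groups are mutually independent, and the selections of any two rows are independent.} Indeed, the shifts in a group are uniform and pairwise independent, and each selection depends only on the row's shift and its own random choice.

\smallskip\noindent\textbf{(F2)} \textit{Each row has no solution with probability at most $n^{-2}$, and its selection is within total variation distance $n^{-2}$ of a uniform selection.} If $V_i+z_i$ were distributed as $\Sigma(S)$ for uniform $S$, a solution would always exist and the chosen one would be exactly uniform. The actual distribution of $V_i+z_i$ is uniform, and so within $n^{-2}$ of this.

\smallskip\noindent\textbf{(F3)} \textit{Let $t\ge s(x)$, and let $p_1<\dots<p_{w_t}$ be a uniform $w_t$-element subset of $P_t$. Let $I$ be an interval of $P_t$, and let $g$ be a function of the elements other than $p_\ell$, with $|g|\le1$. Then}
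\[
\bigl|\E[\,g\,\sigma_{p_\ell}\mathbf 1(p_\ell\in I)\,]\bigr|\le\beta:=2\Delta_a/n_a=n^{-0.45+o(1)}.
\]
Once the other elements are fixed, $p_\ell$ ranges over an interval. The expectation is therefore at most $\Delta_a\binom N{w_t-1}/\binom N{w_t}\le2K\Delta_a/N$ in absolute value.

\begin{lemma}[Balance]\label{lem:bal}
The pools of stage $0$ are balanced with probability at least $1-n^{-5}$. If the pools of stage $a$ are balanced and covering, those of stage $a+1$ are balanced with conditional probability at least $1-n^{-5}$.
\end{lemma}
\textbf{Proof}
By Hoeffding's inequality~\cite{hoe}, a sum $Y$ of at most $n$ independent terms, each of absolute value at most $Kk^2$, satisfies
\begin{equation}\label{eq:hoe}
\Pr\bigl[\,|Y-\E Y|>n^{0.55}\bigr]\le2\exp\bigl(-n^{0.1}/(2K^2k^4)\bigr).
\end{equation}
There are only $2^{O(\log^2n)}$ choices of $x$, a phase and an interval. So a union bound over all uses of~(\ref{eq:hoe}) in one stage gives less than $n^{-5}$. In stage $0$ the signs in a phase $t\ge s(x)$ are independent and unbiased, which proves the first claim.

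For the second, fix $x$ and $t\ge s(x)$. Stage $a$ has at most $n_a/K$ rows, so it adds at most $n_a$ markers to $P_t$. Each new marker is \textit{attached} to the old marker behind which its gate was inserted. For an interval $I$ of the old pool, let $Y_I$ be the sum of the signs of the new markers attached to members of $I$. The sign of a row's $\ell$th new marker is $\sigma_{p_1}\cdots\sigma_{p_\ell}$ times a sign from earlier phases. The phases of a uniform selection are independent, so (F2) and (F3) give
\[
|\E Y_I|\le n_a(\beta+2n^{-2})\le2\Delta_a+1 .
\]
By (F2), the expected number of markers attached to any one old marker is at most $1$. Both $Y_I$ and this number are sums of independent contributions from the groups. By~(\ref{eq:hoe}) we may assume that all of them are within $n^{0.55}$ of their means.

The new pool is a sequence of blocks, each made of an old marker and the markers attached to it. An interval consists of consecutive whole blocks and at most two partial ones. Its sign sum is therefore at most
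\[
\Delta_a+(2\Delta_a+1+n^{0.55})+2(n^{0.55}+2)\le7\Delta_a
\]
in absolute value. $\Box$

\medskip
Balance alone is too weak for our purpose, since even a constant factor in the size of the sign sums would cost a constant number of bits per gate. The next lemma uses it only to show that new signs are nearly uncorrelated. This is enough to make the pools cover as well as independent random vectors would.

\begin{lemma}[Covering]\label{lem:cov}
Let $\mathcal G_a$ be the event that the pools of all stages before $a$ are balanced and covering. The probability that $\mathcal G_a$ holds and the pools of stage $a$ are not covering is at most $n^{-5}$.
\end{lemma}
\textbf{Proof}
Fix $x\ne0$, put $s=s(x)$, and fix real numbers $\eta_t$ with $|\eta_t|\le n^{-0.45}$. For the pools of stage $a$ define the positive quantity
\[
\Pi_a=\prod_{t>s}\ \prod_{p\in P_t}(1+\eta_t\sigma_p).
\]
We first show that
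\begin{equation}\label{eq:pi}
\E[\mathbf 1_{\mathcal G_a}\Pi_a]\le2 .
\end{equation}
Independence of the initial signs gives $\E\Pi_0=1$. Now condition on the past of a stage whose pools are balanced and covering. Consider the markers that it creates in phases after $s$.

The sign of such a marker $p$, in phase $t$, is a product of one factor for each phase up to $t$. Under a uniform selection these factors are independent. By (F3), those of phases $s$ and $t$ each have mean at most $\beta$ in absolute value. Using (F2),
\[
|\E\sigma_p|\le\beta^2+2n^{-2}\le n^{-0.8}.
\]
Next let $p\ne q$ be two such markers. If they belong to different rows, their signs are independent by (F1). If they belong to the same row, $\sigma_p\sigma_q$ is the product of the signs of the values added between them. These values occupy a fixed non-empty set of positions in the selection, all in phases after $s$, so (F3) applies. In either case
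\[
|\E\sigma_p\sigma_q|\le\beta+2n^{-2}\le n^{-0.4}.
\]

One group creates at most $M=Kk^2(T+2)=n^{o(1)}$ markers. Expanding the product of its factors $1+\eta_t\sigma_p$, we find that the expectation of this product is at most
\[
1+Mn^{-0.45}n^{-0.8}+M^2n^{-0.9}n^{-0.4}+\sum_{j\ge3}(Mn^{-0.45})^j\le1+n^{-1.2}.
\]
The groups of a stage are independent. The event $\mathcal G_{a+1}\subseteq\mathcal G_a$ is decided before stage $a$ begins. Hence, if that stage has $\nu$ groups,
\[
\E[\mathbf 1_{\mathcal G_{a+1}}\Pi_{a+1}]\le(1+n^{-1.2})^{\nu}\,\E[\mathbf 1_{\mathcal G_a}\Pi_a].
\]
There are at most $n$ groups altogether, and~(\ref{eq:pi}) follows.

For a uniform selection $S$ from the pools of stage $a$, the Fourier coefficient of $\Sigma(S)$ at $x$ is
\[
\hat\mu(x)=\E_S(-1)^{x\cdot\Sigma(S)}=\prod_t Q_t\Big/\binom N{w_t},
\]
where $Q_t$ is the coefficient of $\zeta^{w_t}$ in $\prod_{p\in P_t}(1+\zeta\sigma_p)$. Put $\theta=\sqrt{w_t/N}$, and let $\phi_t$ be a uniform angle. Parseval's identity on the circle $|\zeta|=\theta$ gives
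\[
Q_t^2\,\theta^{2w_t}\le\E_{\phi_t}\prod_{p\in P_t}\bigl|1+\theta e^{\mathrm i\phi_t}\sigma_p\bigr|^2
=(1+\theta^2)^N\,\E_{\phi_t}\prod_{p\in P_t}(1+\eta_t\sigma_p).
\]
Here $\eta_t=2\theta\cos\phi_t/(1+\theta^2)$, so $|\eta_t|\le n^{-0.45}$. Since $(1+\theta^2)^N\theta^{-2w_t}\le(eN/w_t)^{w_t}$, we obtain
\[
Q_t^2\Big/\binom N{w_t}^2\le2^{-h(w_t)}\,\E_{\phi_t}\prod_{p\in P_t}(1+\eta_t\sigma_p).
\]
Multiply these inequalities over $t>s$, with independent angles, and bound the factors with $t\le s$ by $1$. Applying~(\ref{eq:pi}) for each choice of the angles, and then~(\ref{eq:w}), gives
\[
\E[\mathbf 1_{\mathcal G_a}\hat\mu(x)^2]\le2\cdot2^{-(T+2-s)m}.
\]
At most $2^{(T+1-s)m}$ vectors have $s(x)=s$. Therefore
\[
\E\Bigl[\mathbf 1_{\mathcal G_a}\sum_{x\ne0}\hat\mu(x)^2\Bigr]\le2T\,2^{-m}\le n^{-9}.
\]
By Markov's inequality, the probability that $\mathcal G_a$ holds and the sum exceeds $n^{-4}$ is at most $n^{-5}$. By the Cauchy--Schwarz inequality and Parseval's identity on $\F^k$, the total variation distance of $\Sigma(S)$ from uniform is at most half the square root of the sum. $\Box$

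\medskip
By Lemmas~\ref{lem:bal} and~\ref{lem:cov}, the pools of all stages are balanced and covering with probability at least $1-2Gn^{-5}$. Together with (F2), this shows that for every $V$ a run of Strip is restarted with probability at most $2Gn^{-5}+n^{-1}=o(1)$.

We next count the gates of a completed run. Step A uses at most $(K(T+2)+1)k\le k^2$ gates for each of $n_0$ rows, which is at most $2n$ in all. Step C uses at most $2|R|+k$ gates for a line $R$. Each row lies on two lines and there are at most $n/k^2+G$ groups, so Step C uses at most $4n+2k^2(n/k^2+G)\le7n$ gates.

In Step B, a row $i$ of stage $a$ uses $\sum_tw_t$ gates. By~(\ref{eq:h}) we have $h(w_t)\ge w_t(b-c/K)$. Also $n_a\ge i/(1+1/K)$, so $b\ge\log(ei)-2/K$. Taking $s=0$ in~(\ref{eq:w}) gives
\[
\sum_tw_t\le\frac{k+3m}{\log n-d_i},\qquad\mbox{where}\quad d_i=\log\frac n{ei}+\frac{c+2}K .
\]
For $n_0<i\le n$ we have $|d_i|=O(\log\log n)$, and so, uniformly in $i$,
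\[
\frac1{\log n-d_i}=\frac1{\log n}+\frac{d_i+o(1)}{\log^2n}.
\]
The inequality $n!\ge(n/e)^n$ says that $\sum_{i=1}^n\log(n/(ei))\le0$. Omitting the positive terms with $i\le n_0$ only lowers this sum. Moreover $3m\le3k/(K\log n)$, and the $9n$ gates of Steps A and C number at most $kn/(K\log^2n)$. Altogether,
\[
\mbox{gates per strip}\le\frac{kn}{\log n}\left(1+\frac{(c+6)/K+o(1)}{\log n}\right).
\]
Given $\varepsilon>0$, choose $K$ so large that $(c+6)/K<\varepsilon/2$. For large $r$, a strip with $r$ rows then costs at most $kf(r)$ gates, where
\[
f(r)=\frac r{\log r}+\frac{\varepsilon r}{2\log^2r}.
\]

One pass through the loop of Synth lowers the order from $r$ to $r-k$. Step (a) takes $O(k^2)$ row operations, since two rows can be exchanged with three additions. After (b) and the transposition, the top $k$ rows are $[\,I_k\ 0\,]$. They stay so during (c), because pivots are never targets. The pass thus ends with $\mathrm{diag}(I_k,A')$, as claimed. Since $f$ has bounded derivative, its cost is at most
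\[
2kf(r)+O(k^2)=2\int_{r-k}^rf(y)\,dy+O(k^2).
\]
The error terms add up to $O(n\log^2n)$, and the final Gaussian elimination uses $O(n^{4/3})$ gates. Integration by parts now gives
\begin{eqnarray*}
\mbox{total gates}&\le&2\int_2^nf(y)\,dy+O(n^{4/3})\\
&=&\frac{n^2}{\log n}+\Bigl(\frac{\log e}2+\frac\varepsilon2+o(1)\Bigr)\frac{n^2}{\log^2n}
\;\le\;\frac{n^2}{\log n-\frac12\log e-\varepsilon}.
\end{eqnarray*}

It remains to bound the run time. The only difficult part is listing the selections with $\Sigma(S)=V_i+z_i$. As in the example, we work from the last phase to the first. Let $\mathcal L_s$ be the list of choices for the phases $t>s$ whose sum agrees with $V_i+z_i$ on all sections after the $s$th. Then $\mathcal L_0$ is the set of solutions. Phase $s$ does not affect the sections after the $s$th, so every member of $\mathcal L_{s-1}$ extends a member of $\mathcal L_s$. Each member has at most $N^{K+1}$ extensions to try. The vector $V_i+z_i$ is uniform whatever the pools are. By~(\ref{eq:h}) and~(\ref{eq:w}),
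\[
\E|\mathcal L_s|=2^{-m\max(T-s,0)}\prod_{t>s}\binom N{w_t}\le2^{3m}(64K)^{T+2},
\]
which is polynomial in $n$ for fixed $K$. A run of Strip therefore takes expected polynomial time, and it succeeds with probability $1-o(1)$. Synth calls Strip at most $2n$ times. Together with Lemma~\ref{lem:lower}, this proves our main result.

\begin{theorem}
For every $\varepsilon>0$ and all sufficiently large $n$, the worst-case number $L(n)$ of C-NOT gates needed on $n$ wires satisfies
\[
\frac{n^2-2n}{\log_2n+\log_24.9}\;<\;L(n)\;\le\;\frac{n^2}{\log_2n-\frac12\log_2e-\varepsilon}.
\]
In particular, $L(n)=n^2/\log_2n+O(n^2/\log^2n)$. For fixed $\varepsilon$ and every non-singular matrix, Algorithm~1 finds a circuit meeting the upper bound in expected polynomial time.
\end{theorem}
The constants in the introduction follow from $\frac12\log e=0.721\ldots$ and $\log4.9=2.292\ldots$. Since Lemma~\ref{lem:lower} applies to almost all matrices, the output is within a factor $1+3.03/\log n$ of the shortest circuit for almost all inputs.

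Our algorithm is closest to the syndrome decoding method of Goubault de Brugi\`ere et al.~\cite{syn}, which is applied in~\cite{iso} to the rows below an identity block. The idea of building each row from values that appeared earlier in the circuit is theirs. In~\cite{syn} the values are chosen by heuristics or integer programming, the worst-case guarantee is $O(n^2)$ gates, and better guarantees are left as an open problem. What we add is the phase structure, which makes the search polynomial, and the proof that the pools remain covering. Random shifts were used to reduce circuit depth by Jiang et al.~\cite{jiang}, and shifts of low rank by Tamiya~\cite{tam}. The division into column sections goes back to~\cite{four,pmh}, and the list search resembles sequential decoding of a tree code.

\section{Conclusions and Future Work}
We have shown that the worst-case length of a linear reversible circuit is $n^2/(\log_2n+O(1))$, and that circuits of this length can be found in expected polynomial time. The $\log\log n$ loss of earlier methods is therefore not inherent in the problem.

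The result is asymptotic, and we report no simulations. The degree of the polynomial grows as $\varepsilon$ shrinks, and the analysis needs very large $n$, so we claim no advantage at practical sizes. A faster or deterministic algorithm with the same guarantee would be of interest.

We have not determined whether $n^2/L(n)-\log_2n$ has a limit, or even its eventual sign. Two features of our construction may account for the remaining gap. Within a phase a row reads only from earlier rows, and wires fall idle as the matrix shrinks. The count in Lemma~\ref{lem:lower} has neither restriction. It is also natural to ask whether the $\log\log n$ loss can be removed over larger fields, for Clifford circuits, and in the depth bounds of~\cite{tam}.

\begin{thebibliography}{11}
\bibitem{ahm} D. Andr\'en, L. Hellstr\"om and K. Markstr\"om. On the complexity of matrix reduction over finite fields. \textit{Adv. in Appl. Math.} 39 (2007), 428--452.
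\bibitem{four} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod and I. A. Faradzev. On economical construction of the transitive closure of an oriented graph. \textit{Soviet Math. Dokl.} 11 (1970), 1209--1210.
\bibitem{cf} P. Cartier and D. Foata. \textit{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.
\bibitem{chr} D. Christofides. The asymptotic complexity of matrix reduction over finite fields. arXiv:1406.5826, 2014.
\bibitem{syn} T. Goubault de Brugi\`ere, M. Baboulin, B. Valiron, S. Martiel and C. Allouche. Decoding techniques applied to the compilation of CNOT circuits for NISQ architectures. \textit{Sci. Comput. Program.} 214 (2022), 102726.
\bibitem{iso} T. Goubault de Brugi\`ere, S. Martiel and C. Vuillot. A graph-state based synthesis framework for Clifford isometries. arXiv:2212.06928, 2022.
\bibitem{hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
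\bibitem{jiang} J. Jiang, X. Sun, S.-H. Teng, B. Wu, K. Wu and J. Zhang. Optimal space-depth trade-off of CNOT circuits in quantum logic synthesis. \textit{Proc. SODA}, 2020. arXiv:1907.05087.
\bibitem{mt} R. A. Moser and G. Tardos. A constructive proof of the general Lov\'asz local lemma. \textit{J. ACM} 57 (2010), article 11.
\bibitem{pmh} K. N. Patel, I. L. Markov and J. P. Hayes. Efficient synthesis of linear reversible circuits. arXiv preprint, 2003. Journal version: Optimal synthesis of linear reversible circuits, \textit{Quantum Inf. Comput.} 8 (2008), 282--294.
\bibitem{tam} S. Tamiya. The worst-case depth of Clifford circuits is asymptotically $4n/\log_2n$. arXiv:2612.11583, 2026.
\end{thebibliography}
\end{document}
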